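\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\lift}{lift}
\newcommand{\bAut}{\operatorname{\mathbf{Aut}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\X}{\mathfrak X}
\newcommand{\bA}{\mathbf A}
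\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}
\newcommand{\bN}{\mathbf N}
\newcommand{\bT}{\mathbf T}
\newcommand{\bDe}{\boldsymbol\Delta}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\lat}{\mathrm{lat}}
\newcommand{\hW}{\widehat W}

\title[Gradings by arbitrary groups on classical simple Lie algebras]
{Gradings by arbitrary groups on classical simple Lie algebras in prime characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be a classical simple Lie algebra over an algebraically closed field of any characteristic $p$. We classify the gradings on $\g$ by an arbitrary group, extending a theorem of Kochetov and Yadav on finite cyclic groups. The answer is an orbit problem for the root datum of $\Aut\g$, in which $p$ only decides which orbits occur. We determine exactly which complex gradings have a counterpart in characteristic $p$, and show that the fine gradings in characteristic $p$ correspond to the complex fine gradings whose universal group has no $p$-torsion. This classifies the fine gradings in types $E_6$, $E_7$, $E_8$ in every characteristic, solving a problem of Draper and Elduque. The underlying results concern morphisms from a diagonalizable group scheme to any reductive group, connected or not. The comparison with characteristic $0$ extends to all linearly reductive group schemes.
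\end{abstract}

\maketitle

\section{Introduction}

A \emph{grading} on a Lie algebra $\g$ by a group $H$ is a direct sum decomposition $\g=\bigoplus_{h\in H}\g_h$ with $[\g_h,\g_{h'}]\subseteq\g_{hh'}$. Two $H$-gradings are \emph{isomorphic} if some automorphism of $\g$ matches their components degree by degree. Two gradings, possibly by different groups, are \emph{equivalent} if some automorphism matches their sets of nonzero components. A grading is \emph{fine} if no group grading properly refines it. We study gradings on a classical simple Lie algebra $\g$, exceptional types included, over an algebraically closed field $K$.

For $K=\CC$, the $\Z_m$-gradings were classified by Kac~\cite{Kac}. Serre~\cite{Ser} saw that, in the inner case, Kac's description holds in every characteristic once elements of order $m$ are replaced by embeddings of $\bmu_m$. Kochetov and Yadav~\cite{KY} recently completed the cyclic case. They proved that the group scheme $\bAut\g$ is smooth, and classified the morphisms $\bmu_m\to\bG\rtimes\Gamma_0$, for $\bG$ semisimple and $\Gamma_0$ a group of diagram automorphisms, by the orbits of groups of Weyl type. The classes that disappear in characteristic $p$ are those whose image in $\Gamma_0$ has order divisible by $p$.

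Gradings by noncyclic groups have been treated one type at a time. In characteristic different from $2$ they are classified in all types except $E_6$, $E_7$, $E_8$; see~\cite{EK,EKD4}. In characteristic $0$, the fine gradings in type $E$ are known from the work of Draper and Viruel~\cite{DV} and Yu~\cite{Yu,YuE}, and Draper and Elduque~\cite{DE16} pose as an open problem their classification in odd prime characteristic. In characteristic $2$, the classifications we know of concern cyclic groups~\cite{KL,KY}. There is also a general tool, Larsen's correspondence~\cite{Lar} (see also~\cite[App.~A]{DHKM}), which compares the homomorphisms from a finite group of order prime to $p$ to a reductive group in characteristics $0$ and $p$.

Our aim is to remove the restriction on the grading group from the theorem of~\cite{KY}. Let $A$ be any reductive algebraic group, possibly disconnected, let $T$ be a maximal torus, and let $H$ be a finitely generated abelian group with Cartier dual $H^D$. We parametrize the conjugacy classes of morphisms $H^D\to\bA$ by the orbits on a set of \emph{admissible lattice morphisms}, whose definition does not involve $K$. Each of these determines an abelian subgroup of $N_A(T)/T$, and its orbit occurs in characteristic $p$ if and only if this subgroup has order prime to $p$. For noncyclic $H$ the condition can no longer be read off in $A/A^\circ$: the fine $\Z_5^3$-grading on $E_8$ is inner, yet disappears in characteristic $5$.

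It follows that the classes in characteristic $p$ embed, functorially in $H$, in the classes over $\CC$. The image consists of the morphisms whose $p$-primary part lands in a torus. We deduce that the fine gradings on $\g$ correspond bijectively to those fine gradings on the complex simple Lie algebra of the type of $\Aut\g$ whose universal group has no $p$-torsion. Thus the numbers of fine gradings on $E_6,E_7,E_8$ are $3,2,4$ for $p=2$; $10,12,11$ for $p=3$; $14,14,13$ for $p=5$; and $14,14,14$ for $p\ge7$.

The method is to write $H^D$ as a product of cyclic factors and to pass to the centralizer of one factor at a time. An induction of this kind was used by Borel and Serre~\cite{BS} and Borel and Mostow~\cite{BM} to produce an invariant maximal torus. For a single factor it is Gantmakher's method, followed in~\cite{KY}, and commuting pairs and triples in compact groups are analyzed in depth in~\cite{BFM}. What we exploit is that the resulting torus is unique up to conjugacy and can be recognized from the roots. For finite $H$ the orbit problem obtained is finite and explicit, but we do not give a fundamental domain for it comparable to Kac coordinates.

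Section~\ref{s:prelim} collects background. In Section~\ref{s:tori} we attach a class of maximal tori to each morphism, and in Section~\ref{s:lattice} we prove the classification (Theorem~\ref{t:main}). Section~\ref{s:compare} contains the comparison with characteristic $0$ (Theorem~\ref{t:lift}), a second form of the classification (Theorem~\ref{t:sat}), and the extension to linearly reductive group schemes (Theorem~\ref{t:linred}). The consequences for gradings are drawn in Section~\ref{s:app} (Theorems~\ref{t:gradings} and~\ref{t:fine}).

The field $K$ is always algebraically closed, of characteristic $p\ge0$. If $p=0$, every positive integer counts as prime to $p$.

\section{Preliminaries}\label{s:prelim}

Group schemes are written in boldface, and their groups of points over an algebraically closed field in ordinary type. Reductive groups are smooth but need not be connected. A \emph{quasitorus} is a smooth diagonalizable algebraic group scheme, and a subgroupscheme is \emph{toral} if it lies in a torus. We write $\X$ for the character group, $t(H)$ for the torsion subgroup of an abelian group $H$, and $t_{p'}(H)$ for its part of order prime to $p$.

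\subsection{Gradings and morphisms}\label{ss:gradings}

We use the following dictionary for a finite-dimensional simple Lie algebra $\g$; see~\cite[Ch.~1]{EK}. The support of a group grading on $\g$ generates an abelian group. For abelian $H$, the isomorphism classes of $H$-gradings are the $\Aut\g$-conjugacy classes of morphisms $H^D\to\bAut\g$. The support generates $H$ if and only if the morphism is a closed embedding, and the grading is called \emph{toral} if the image of the morphism is toral. The equivalence classes of fine gradings are the conjugacy classes of maximal diagonalizable subgroupschemes $\mathbf Q$ of $\bAut\g$. The \emph{universal group} of the fine grading is $\X(\mathbf Q)$, and its \emph{Weyl group} is the group of automorphisms of $\X(\mathbf Q)$ induced by the normalizer of $\mathbf Q$ in $\Aut\g$.

A \emph{classical simple Lie algebra} is a simple Lie algebra that is the quotient of a Chevalley algebra by its center. In characteristic $2$ the types are $A_\ell$ $(\ell\ge2)$, $D_\ell$, $E_6$, $E_7$, $E_8$. The next theorem refines Steinberg's determination of the abstract automorphism groups.

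\begin{theorem}[{\cite[Thms.~6.8 and 6.11]{KY}}]\label{t:KY}
For a classical simple Lie algebra $\g$, the group scheme $\bAut\g$ is smooth and $\Aut\g=G\rtimes\Gamma$, where $G$ is simple of adjoint type and $\Gamma$ is its group of diagram automorphisms. The type of $G$ is that of $\g$, except that it is $G_2$ for $A_2$ if $p=3$, it is $F_4$ for $D_4$ if $p=2$, and it is $C_\ell$ for $D_\ell$ $(\ell=3$ or $\ell\ge5)$ if $p=2$.
\end{theorem}

\subsection{Fixed points}

We need four standard facts.
\begin{enumerate}
\item[(F1)] If a diagonalizable group scheme acts on a smooth affine scheme over a ring, then the fixed-point scheme is smooth, and its tangent spaces consist of the fixed tangent vectors~\cite[Prop.~A.8.10]{CGP}.
\item[(F2)] The centralizer of a diagonalizable subgroupscheme of a reductive group over $K$ is reductive~\cite[Prop.~A.8.12]{CGP}.
\item[(F3)] A maximal torus of a connected reductive group is its own scheme-theoretic centralizer, so it contains every central subgroupscheme.
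\item[(F4)] If $s$ is an automorphism of finite order prime to $p$ of a connected reductive group $G$ over $K$, and $S$ is a maximal torus of $G^s$, then $C_G(S)$ is a maximal torus of $G$ (\cite[Thm.~7.5]{St68} and~\cite[Thm.~1.8]{DM}).
\end{enumerate}

\subsection{Integral models}\label{ss:models}

Let $R$ be the integral closure in $\CC$ of the local ring $\Z_{(p)}$, and fix a ring homomorphism $\rho\colon R\to K$. For $K=\CC$ we take the inclusion. Identify $\Q/\Z$ with the roots of unity in $R$ by $x\mapsto e^{2\pi ix}$. Then $\rho$ kills the $p$-primary part of $\Q/\Z$ and maps $t_{p'}(\Q/\Z)$ isomorphically onto $t(K^\times)$. Note that $K^\times$ is the product of $t(K^\times)$ and a $\Q$-vector space.

Fix a based root datum with character lattice $\Lambda$, cocharacter lattice $Y$, roots $\Phi$ and Weyl group $W$. Fix also a finite group $\Gamma_0$ acting on it, not necessarily faithfully, and a normalized $2$-cocycle $c$ of $\Gamma_0$ with values in $\Hom(\Lambda/\Z\Phi,\Q/\Z)$. Let $\bG$ be the pinned split reductive group scheme over $R$ with this root datum, $\bT$ its maximal torus, and $\fa$ its Lie algebra, with Chevalley root vectors $x_\alpha$. The group $\Gamma_0$ acts on $\bG$ through the pinning, and the values of $c$ are central in $\bG$. Define $\bA=\bG\times\Gamma_0$ with multiplication
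\[
(g,\gamma)(g',\gamma')=\bigl(g\,\gamma(g')\,c(\gamma,\gamma'),\ \gamma\gamma'\bigr).
\]
Subscripts $K$ and $\CC$ denote base change.

Every reductive group over $K$ has the form $A_K$. Indeed, the stabilizer of a pinning of its identity component is an extension of its component group by the center $\Hom(\Lambda/\Z\Phi,K^\times)$ of the identity component. By the above decomposition of $K^\times$, this extension is given by a cocycle with values in $\Hom(\Lambda/\Z\Phi,t(K^\times))$, and such a cocycle lifts along $\rho$.

Let $\bN$ be the normalizer of $\bT$ in $\bA$. It is an extension of the constant group $\hW:=W\rtimes\Gamma_0$ by $\bT$. For a finitely generated abelian group $H$, put
\[
\mathcal C_K(H):=\Hom(H^D_K,\bA_K)/G_K .
\]
This is a covariant functor of $H$. The group $\Gamma_0$ acts on it, and the orbits are the $A_K$-conjugacy classes.

We fix a decomposition
\[
H=\Z_{m_1}\times\dots\times\Z_{m_r},\qquad m_i\ge0,
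\]
where $\Z_0=\Z$ and $\bmu_0$ is the multiplicative group. Put $\bD=H^D$ and $\bD_i=\bmu_{m_1}\times\dots\times\bmu_{m_i}\subseteq\bD$. Splitting each finite factor into its $p$-part and its prime-to-$p$ part, we obtain over $R$
\[
\bD=\bDe\times F,\qquad \bD_i=\bDe_i\times F_i .
\]
Here $F$ is a finite constant group of order prime to $p$, and $\bDe=(H/t_{p'}(H))^D$ is the product of a torus and the dual $\mathbf P$ of a finite $p$-group. Thus $\bDe_K$ is the identity component of $\bD_K$.

\section{Maximal tori attached to morphisms}\label{s:tori}

In this section everything is over $K$ and we omit the subscript. We write $C_A(\eta)$ for the centralizer of the image of a morphism $\eta$.

\subsection{Adapted tori}

\begin{lemma}\label{l:step}
Let $\mathbf B$ be reductive, let $\eta\colon\bmu_m\to\mathbf B$ be a morphism, where $m\ge0$, and let $S$ be a maximal torus of $C_B(\eta)$. Then $C_{B^\circ}(S)$ is a maximal torus of $B$, and hence the only one containing $S$.
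\end{lemma}

\begin{proof}
Write $\bmu_m=\bDe\times F$ and let $s$ generate $\eta(F)$. The image of $\bDe$ is connected and central in the reductive group $C_{\mathbf B}(\eta)$, so it lies in $\mathbf S$ by (F3). A torus of $C_B(s)$ containing $S$ therefore centralizes all of $\eta$, and so equals $S$. Hence $S$ is a maximal torus of $C_B(s)$, and (F4) applies.
\end{proof}

\begin{definition}
For $\eta\colon\bD\to\bA$, put $G_i=C_A(\eta|_{\bD_i})^\circ$, so that
\[
G=G_0\supseteq G_1\supseteq\dots\supseteq G_r=C_A(\eta)^\circ .
\]
A maximal torus of $G$ is \emph{adapted} to $\eta$ if it contains a maximal torus of every $G_i$.
\end{definition}

\begin{proposition}\label{p:adapted}
The tori adapted to $\eta$ exist and form one $G_r$-conjugacy class. Each of them contains $\eta(\bDe)$ and is normalized by $\eta(F)$.
\end{proposition}

\begin{proof}
If $T'$ is adapted, then $T_i=(T'\cap G_i)^\circ$ is a maximal torus of $G_i$. So the adapted tori correspond to the chains $T_r\subseteq\dots\subseteq T_0$ in which $T_i$ is a maximal torus of $G_i$. Apply Lemma~\ref{l:step} to $\bmu_{m_i}\to C_{\bA}(\eta|_{\bD_{i-1}})$. It shows that each maximal torus of $G_i$ lies in exactly one maximal torus of $G_{i-1}$. Hence $T'\mapsto T_r$ is a bijection from the adapted tori to the maximal tori of $G_r$. It is equivariant under $C_A(\eta)$, which normalizes every $G_i$. This proves the first assertion.

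The subgroup $\eta(F)$ of $C_A(\eta)$ centralizes $T_r$, so by equivariance it normalizes $T'$. Finally, $\eta(\bDe)$ is a central subgroupscheme of $\bG_r$, so it lies in $\bT_r$.
\end{proof}

\begin{corollary}\label{c:reduce}
The set $\mathcal C_K(H)$ is in bijection with the set of $N_G(T)$-conjugacy classes of morphisms $\bD\to\bN$ to which $T$ is adapted.
\end{corollary}

\begin{proof}
By Proposition~\ref{p:adapted}, every class contains such a morphism. Suppose that $T$ is adapted to both $\eta$ and $\eta'=\Int(g)\circ\eta$, where $g\in G$. Then $g^{-1}Tg$ is adapted to $\eta$, so $g^{-1}Tg=hTh^{-1}$ for some $h\in G_r$. Now $gh\in N_G(T)$ and $\eta'=\Int(gh)\circ\eta$.
\end{proof}

\subsection{A criterion in terms of roots}

Let $\eta\colon\bD\to\bN$ be a morphism, and let $w\colon F\to\hW$ be the induced homomorphism. For $\alpha\in\Phi$, let $F_{i,\alpha}$ be the stabilizer of $\alpha$ in $F_i$. Then $\bD_{i,\alpha}:=\bDe_i\times F_{i,\alpha}$ acts on the line $Kx_\alpha$ by a character.

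\begin{lemma}\label{l:test}
The torus $T$ is adapted to $\eta$ if and only if $\bD_{i,\alpha}$ acts nontrivially on $Kx_\alpha$ for all $i$ and $\alpha$ such that $\sum_{u\in w(F_i)}u\alpha=0$.
\end{lemma}

\begin{proof}
Put $S=(T\cap G_i)^\circ=(T^{w(F_i)})^\circ$. This torus is the image of the endomorphism $t\mapsto\prod_{u\in w(F_i)}u(t)$ of $T$. Hence the roots trivial on $S$ are those with $\sum_u u\alpha=0$; call this set $\Phi_i$.

As $G_i$ is reductive, $S$ is a maximal torus of $G_i$ if and only if $\dim C_{G_i}(S)=\dim S$. By (F1), the Lie algebra of $C_{G_i}(S)$ is the space of $\bD_i$-invariants in
\[
\Lie T\oplus\bigoplus_{\alpha\in\Phi_i}Kx_\alpha ,
\]
and the invariants in $\Lie T$ form $\Lie S$. The sum of the root spaces over the $F_i$-orbit of $\alpha$ is the $\bD_i$-module induced from the $\bD_{i,\alpha}$-module $Kx_\alpha$. It has a nonzero invariant if and only if $\bD_{i,\alpha}$ acts trivially on $Kx_\alpha$.
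\end{proof}

\section{Classification of conjugacy classes of morphisms}\label{s:lattice}

\subsection{A lattice model for the normalizer}

For $u=u_0\gamma\in\hW$, with $u_0\in W$ and $\gamma\in\Gamma_0$, put $\bar u=\gamma$ and let $n(u)\in\bN(R)$ be the product of the Tits lift of $u_0$ and $(1,\gamma)$. Put $T_\lat=Y\otimes\Q/\Z=\Hom(\Lambda,\Q/\Z)\subseteq\bT(R)$. By~\cite[Lemma~2.1.A]{LS}, the elements $x\,n(u)$ with $x\in T_\lat$ form a subgroup $N_\lat$ of $\bN(R)$, with multiplication
\begin{gather*}
(x,u)(y,v)=\bigl(x+uy+\tau(u,v),\,uv\bigr),\\
\tau(u,v)=c(\bar u,\bar v)+\sum_{\alpha>0,\ u^{-1}\alpha<0,\ (uv)^{-1}\alpha>0}\alpha^\vee\otimes\tfrac12 .
\end{gather*}
Let $N^0_\lat$ be the preimage of $W$ in $N_\lat$.

We have $\Ad(n(u))x_\alpha=\pm x_{u\alpha}$, with a sign that is computed in the Chevalley algebra over $\Z$. If $u\alpha=\alpha$, write this sign additively as $\epsilon(u,\alpha)\in\{0,\frac12\}$. Then $(x,u)$ acts on $x_\alpha$ by the root of unity
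\[
\chi_\alpha(x,u)=\langle\alpha,x\rangle+\epsilon(u,\alpha)\in\Q/\Z .
\]
Finally, put $D_\lat=\Hom(H,\Q/\Z)\subseteq\bD(R)$ and $D_{i,\lat}=D_\lat\cap\bD_i(R)$. None of these objects depends on $K$ or on $p$.

\begin{definition}\label{d:lattice}
A \emph{lattice morphism} is a homomorphism $\theta\colon D_\lat\to N_\lat$ whose restriction to $\Hom(H/t(H),\Q/\Z)$ is the map to $T_\lat$ dual to a homomorphism $\Lambda\to H/t(H)$. Its \emph{Weyl type} is the composite $w\colon D_\lat\to\hW$. We call $\theta$
\begin{itemize}
\item \emph{admissible} if, for all $i$ and $\alpha\in\Phi$ with $\sum_{u\in w(D_{i,\lat})}u\alpha=0$, there is $d\in D_{i,\lat}$ such that $w(d)\alpha=\alpha$ and $\chi_\alpha(\theta(d))\ne0$;
\item \emph{tame} if the image of $w$ has order prime to $p$.
\end{itemize}
\end{definition}

Both conditions are preserved by conjugation in $N_\lat$, and only the second involves the characteristic.

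\begin{lemma}\label{l:special}
A tame lattice morphism $\theta$ extends uniquely to a morphism $\theta_R\colon\bD\to\bN$ over $R$. Its base change $\theta_K$ has the following properties.
\begin{enumerate}
\item The torus $T_K$ is adapted to $\theta_K$ if and only if $\theta$ is admissible.
\item The map $\theta\mapsto\theta_K$ induces a $\hW$-equivariant bijection from the $T_\lat$-conjugacy classes of tame lattice morphisms to the $T_K$-conjugacy classes of morphisms $\bD_K\to\bN_K$.
\item If one of $\theta_R$, $\theta_K$, $\theta_\CC$ is a closed embedding, then all three are.
\end{enumerate}
\end{lemma}

\begin{proof}
The Weyl type of a tame $\theta$ factors through $F$. So $\theta$ amounts to a pair $(\delta,\phi)$, where $\phi\colon F\to N_\lat$ is a homomorphism and $\delta\colon\Lambda\to\X(\bDe)$ is a homomorphism invariant under $w(F)$. Then $\delta$ defines a morphism $\bDe\to\bT$ commuting with $\phi$, and the two together give $\theta_R$. It is unique because $R[\bD]\subseteq\CC[\bD]$ and $D_\lat$ is dense in $D_\CC$.

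(1) The group scheme $\bD_{i,\alpha}$ is defined and diagonalizable over the domain $R$. It acts on $Rx_\alpha$ through an element of its character group. Whether this element vanishes can be tested over $K$, or on $D_\lat\cap\bD_{i,\alpha}(R)$, where the character is $\chi_\alpha\circ\theta$. Now apply Lemma~\ref{l:test}.

(2) Since $\bDe_K$ is connected, the morphisms $\bD_K\to\bN_K$ are described by the same pairs $(\delta,\phi)$, except that $\phi$ takes values in $N_K$. Conjugation by the torus changes neither $\delta$ nor $w\colon F\to\hW$, so we fix both. We have to compare the lifts of $w$ in the two rows of the diagram
\[
\begin{array}{ccccccccc}
1&\to&T_\lat&\to&N_\lat&\to&\hW&\to&1\\
&&\downarrow&&\downarrow&&\|&&\\
1&\to&T_K&\to&N_K&\to&\hW&\to&1
\end{array}
\]
induced by $\rho$. In each row, the obstruction to lifting lies in $H^2$ of $F$ with coefficients in the left-hand term. If it vanishes, the conjugacy classes of lifts form a torsor under $H^1$.

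The $F$-modules $T_\lat=Y\otimes\Q/\Z$ and $T_K=Y\otimes K^\times$ have the direct summands $Y\otimes t_{p'}(\Q/\Z)$ and $Y\otimes t(K^\times)$, which $\rho$ identifies. On the complementary summands, multiplication by $|F|$ is bijective. Hence $H^j(F,T_\lat)\to H^j(F,T_K)$ is an isomorphism for $j\ge1$, and we obtain the bijection. Its equivariance is clear from the diagram.

(3) Put $\bD'=\bDe\times\Ker(w|_F)$. The morphism $\theta_R$ sends $\bD'$ to $\bT$, and distinct cosets of $\bD'$ to distinct cosets of $\bT$. So over each of the three rings it is a closed embedding if and only if the dual map $\Lambda\to\X(\bD')$ is onto.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{t:main}
Let $A_K$ be any reductive group over $K$, presented as in Section~\ref{ss:models}, and let $H$ be any finitely generated abelian group. Then $\theta\mapsto\theta_K$ induces a bijection
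\[
\{\text{tame admissible lattice morphisms}\}/N^0_\lat\ \xrightarrow{\ \sim\ }\ \Hom(H^D_K,\bA_K)/G_K .
\]
The same holds with $N_\lat$ and $A_K$ in place of $N^0_\lat$ and $G_K$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:special}(1) and (2), the $T_\lat$-classes of tame admissible lattice morphisms correspond $\hW$-equivariantly to the $T_K$-classes of morphisms $\bD_K\to\bN_K$ to which $T_K$ is adapted. Pass to $W$-orbits and apply Corollary~\ref{c:reduce}. For the last assertion, pass further to $\Gamma_0$-orbits.
\end{proof}

\begin{remark}
For finite $H$, a lattice morphism is a tuple $(x_i,u_i)_{1\le i\le r}$ in which the $u_i\in\hW$ commute, $u_i^{m_i}=1$, and the $x_i\in Y\otimes\Q/\Z$ solve the linear system
\begin{gather*}
(1-u_j)x_i-(1-u_i)x_j=\tau(u_j,u_i)-\tau(u_i,u_j),\\
\sum_{k=0}^{m_i-1}\bigl(u_i^kx_i+\tau(u_i^k,u_i)\bigr)=0 .
\end{gather*}
For given $(u_i)$, the solutions modulo $T_\lat$, if there are any, form a torsor under the finite group $H^1(D_\lat,T_\lat)$. One takes the orbits of $C_W(u_1,\dots,u_r)$ on the admissible elements of this torsor.
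\end{remark}

\begin{remark}\label{r:cyclic}
Let $H=\Z_m$. If $\theta$ is admissible, then Lemma~\ref{l:step} over $\CC$ shows that no root is trivial on $(T_\CC^{u_1})^\circ$. So $u_1$ fixes a Weyl chamber and is $W$-conjugate to some $\sigma\in\Gamma_0$. Conversely, for $u_1=\sigma$ the admissibility condition is empty, and tameness means that the order of $\sigma$ is prime to $p$. We recover~\cite[Cor.~5.7]{KY}.
\end{remark}

\begin{example}
Let $A=\mathrm{PGL}_2$ and $H=\Z_2^2$, so that $N_\lat=\Q/\Z\rtimes\{\pm1\}$. Admissibility forces $u_1=1$. For $u_2=1$ there are four orbits, given by $x_1,x_2\in\{0,\frac12\}$. For $u_2=-1$ admissibility forces $x_1=\frac12$, and all choices of $x_2$ are conjugate. This fifth orbit is the Pauli grading, and it is tame exactly when $p\ne2$.
\end{example}

\section{Comparison with characteristic \texorpdfstring{$0$}{0}}\label{s:compare}

From now on $p>0$. The decomposition $\bD=\bDe\times F$ always refers to this prime, also after base change to $\CC$. Thus $\Delta_\CC=D_\CC^\circ\times P_\CC$, where $P_\CC$ is a finite $p$-group.

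\subsection{Diagonalizable group schemes}

\begin{lemma}\label{l:toral}
For a morphism $\eta\colon D_\CC\to A_\CC$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\eta(P_\CC)$ is toral;
\item[(b)] $\eta(\Delta_\CC)$ is toral;
\item[(c)] $\eta(\Delta_\CC)\subseteq C_{A_\CC}(\eta)^\circ$;
\item[(d)] $\eta(\Delta_\CC)$ lies in every torus adapted to $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the subscript $\CC$. If (a) holds, then $\eta(P)$ is a central subgroup of $C_A(\eta(P))^\circ$. A maximal torus of this group containing $\eta(D^\circ)$ then contains $\eta(\Delta)$, which gives (b).

Assume (b) and put $B=C_A(\eta(\Delta))$. Then $\eta(\Delta)$ is a central subgroup of $B^\circ$. By Proposition~\ref{p:adapted}, applied to $F\to B$, the group $\eta(F)$ normalizes a maximal torus $T'$ of $B$, and $T'\supseteq\eta(\Delta)$ by (F3). The image of the endomorphism
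\[
t\mapsto\prod_{f\in F}\eta(f)\,t\,\eta(f)^{-1}
\]
of $T'$ is a torus centralizing $\eta$. It contains $z^{|F|}$ for every $z\in\eta(\Delta)$. Since the $|F|$-th power map of $\Delta$ is onto, (c) follows.

If (c) holds, then $\eta(\Delta)$ is central in $G_r$ and lies in each of its maximal tori, which gives (d). Clearly (d) implies (a).
\end{proof}

\begin{theorem}\label{t:lift}
There is a unique map $\lift\colon\mathcal C_K(H)\to\mathcal C_\CC(H)$ that sends $[\theta_K]$ to $[\theta_\CC]$ for every tame lattice morphism $\theta$.
\begin{enumerate}
\item It is injective, and its image consists of the classes satisfying the conditions of Lemma~\ref{l:toral}.
\item It is $\Gamma_0$-equivariant and natural with respect to all homomorphisms $H\to H'$.
\item A class consists of closed embeddings if and only if its lift does. Corresponding $H$-gradings on $\fa_K$ and $\fa_\CC$ have components of the same dimensions.
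\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{t:main} for $K$ and for $\CC$, the rule $[\theta_K]\mapsto[\theta_\CC]$, restricted to tame \emph{admissible} $\theta$, defines an injection. An admissible $\theta$ is tame if and only if $\theta_\CC(\Delta_\CC)\subseteq T_\CC$. As $T_\CC$ is adapted to $\theta_\CC$, Lemma~\ref{l:toral} shows that the image is as stated in (1).

Now let $\theta'$ be any tame lattice morphism, and choose a tame admissible $\theta$ with $[\theta_K]=[\theta'_K]$. Let $\bD$ act on the scheme $\bA$ by $d\cdot a=\theta'_R(d)\,a\,\theta_R(d)^{-1}$, and let $\mathbf X$ be the intersection of the fixed-point scheme with the open and closed subscheme $\bG$. The points of $\mathbf X$ are the elements of $\bG$ that conjugate $\theta_R$ to $\theta'_R$. It has a $K$-point, so $R[\mathbf X]\ne0$. By (F1) it is flat over $R$, so $R[\mathbf X]\otimes_R\CC\ne0$ and $\mathbf X$ has a $\CC$-point. Hence $[\theta'_\CC]=[\theta_\CC]$, and the rule holds for all tame lattice morphisms.

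This description of $\lift$ does not refer to the decomposition of $H$. Tame lattice morphisms remain so after conjugation in $N_\lat$ and after composition with the dual of a homomorphism $H\to H'$. Both operations commute with $\theta\mapsto\theta_R$, by the uniqueness in Lemma~\ref{l:special}. This gives (2).

The first part of (3) is Lemma~\ref{l:special}(3). For the second, the weight spaces of $\theta_R$ are direct summands of the free $R$-module $\fa$, so they have the same rank over $K$ and over $\CC$.
\end{proof}

\subsection{Quasitori and their Weyl groups}

The \emph{Weyl group} of a diagonalizable subgroupscheme $\mathbf Q\subseteq\bA_K$ is the image of its normalizer in $A_K$ in the group $\Aut\X(\mathbf Q)$.

\begin{corollary}\label{c:subgroups}
Lifting embeds the set of $A_K$-conjugacy classes of diagonalizable subgroupschemes of $\bA_K$ in the set of $A_\CC$-conjugacy classes of quasitori of $A_\CC$. It preserves character groups, Weyl groups and dimensions of centralizers, and it preserves and reflects inclusion up to conjugacy. The quasitori of $A_K$ correspond exactly to the quasitori of $A_\CC$ whose character group has no $p$-torsion.
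\end{corollary}

\begin{proof}
Over either field, a class of subgroupschemes with character group isomorphic to $U$ is an $\Aut U$-orbit of classes of closed embeddings in $\mathcal C(U)/\Gamma_0$. The Weyl group is the stabilizer in $\Aut U$ of such a class. One subgroupscheme is conjugate into another if and only if its class of embeddings is induced from that of the other by an epimorphism of character groups. So the first two assertions follow from Theorem~\ref{t:lift} and (F1). Finally, $U^D_K$ is smooth if and only if $U$ has no $p$-torsion, and then condition (a) of Lemma~\ref{l:toral} is empty.
\end{proof}

Call a quasitorus $Q$ \emph{saturated} if $C_A(Q)^\circ=Q^\circ$. These play the role of the quasitori $S^{(\sigma)}$ of~\cite{KY}. The first part of the next proof is the argument by which Elduque and Kochetov~\cite{EKaf} reduce gradings to almost fine gradings. Write $\Hom^*(U,H)$ for the set of homomorphisms $U\to H$ that are injective on $t(U)$.

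\begin{theorem}\label{t:sat}
Let $(Q_j)_{j\in J}$ represent the conjugacy classes of saturated quasitori of $A_\CC$, with character groups $U_j$ and Weyl groups $W_j$. Let $J_p$ be the set of $j$ such that $U_j$ has no $p$-torsion. For every finitely generated abelian group $H$, there is a bijection
\[
\Hom(H^D_K,\bA_K)/A_K\ \cong\ \bigsqcup_{j\in J_p}\Hom^*(U_j,H)/W_j .
\]
\end{theorem}

\begin{proof}
We work over $K$. Given $\eta$, choose a maximal torus $S$ of $C_A(\eta)$ and put $Q=S\,\eta(F)$. This quasitorus contains the image of $\eta$, by (F3), and $\eta$ maps onto $Q/Q^\circ$. It is saturated because $C_A(Q)$ is the centralizer of $S$ in the reductive group $C_A(\eta)$.

Conversely, suppose that $\eta$ factors through a saturated quasitorus $Q$ and maps onto $Q/Q^\circ$. Then $Q=Q^\circ\eta(F)$, and the centralizer of $Q^\circ$ in $C_A(\eta)$ is $C_A(Q)$. Hence $Q^\circ$ is a maximal torus of $C_A(\eta)$. So $Q$ is determined by $\eta$ up to conjugation in $C_A(\eta)$, and the classes of morphisms $\eta$ are the same as the classes of such pairs $(Q,\eta)$.

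For fixed $Q$, the morphisms $\bD\to\mathbf Q$ that map onto $Q/Q^\circ$ form the set $\Hom^*(\X(Q),H)$. Two of them give conjugate pairs if and only if they lie in one orbit of the Weyl group of $Q$. It remains to apply Corollary~\ref{c:subgroups}.
\end{proof}

\subsection{Linearly reductive group schemes}

This subsection is not used in Section~\ref{s:app}. It shows that the criterion of Theorem~\ref{t:lift} does not depend on commutativity.

We rely on the following form of Larsen's correspondence~\cite[Thm.~A.7]{DHKM}. Let a finite group $E$ act on a reductive group scheme $\bC$, with connected fibers, over a Dedekind G-ring in which $|E|$ is invertible. Then the \'etale sheaf $\underline H^1(E,\bC)$ is represented by a finite \'etale scheme. Data over $R$ descend to the integral closure of $\Z_{(p)}$ in a number field, and finite \'etale $R$-schemes are constant. So over $R$ this sheaf is finite and constant.

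We also use an elementary observation. An extension of a finite group of order $n$ by a divisible abelian group $V$ has a subgroup that maps onto the finite group with kernel the $n$-torsion $V[n]$. Indeed, the class of the extension is killed by $n$, so it comes from $V[n]$.

Let $\bL_K$ be a linearly reductive affine algebraic group scheme over $K$. By Nagata's theorem~\cite[IV, \S3, 3.6]{DG}, its identity component is $\bDe_K$, where $\bDe=M^D$ for an abelian group $M$, and its component group has order prime to $p$. By the observation, there is a finite subgroup $F\subseteq L_K$ of order prime to $p$ that meets all components. Put $F_0=F\cap\Delta_K$, and regard it as a subgroup of $\Hom(M,t_{p'}(\Q/\Z))\subseteq\bDe(R)$. Then $\bL_K$ is the quotient of $\bDe_K\rtimes F$ that identifies the two copies of $F_0$. Define $\bL_\CC$ as the same quotient of $\bDe_\CC\rtimes F$.

Let $k$ be $K$ or $\CC$. If a morphism $\bL_k\to\bA_k$ is toral on $\bDe_k$, then its restriction to $\bDe_k$ is $G_k$-conjugate to some $\delta\in\Hom(\bDe,\bT)=\Hom(\Lambda,M)$. The orbit $W\delta$ is well defined, by~\cite[Lemma~5.3]{KY}, and we call it the \emph{weight} of the morphism. For $k=K$ every morphism is toral on $\bDe_K$, by (F2) and (F3).

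\begin{theorem}\label{t:linred}
There is a weight-preserving bijection between the $G_K$-conjugacy classes of all morphisms $\bL_K\to\bA_K$ and the $G_\CC$-conjugacy classes of those morphisms $\bL_\CC\to\bA_\CC$ that are toral on $\bDe_\CC$. There are finitely many classes of each weight.
\end{theorem}

\begin{proof}
Fix $\delta\colon\bDe\to\bT$ over $R$. The identity component $\bC$ of its centralizer is a reductive group scheme over $R$, by (F1), (F2) and~\cite[Prop.~3.1.3]{Con}. It has maximal torus $\bT$, and we fix a base $\Pi_\delta$ of its roots. By the conjugacy of maximal tori, $C_{G_k}(\delta)$ is generated by $C_k$ and the elements $n(v)$ with $v\in W$ fixing $\delta$. We must classify, up to conjugation by this group, the extensions of $\delta$ to $\bL_k$. These are the homomorphisms $\phi\colon F\to A_k$ such that
\[
\Int(\phi(f))\circ\delta=\delta\circ\Int(f)\quad(f\in F),\qquad \phi|_{F_0}=\delta|_{F_0}.
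\]

Each $\phi(f)$ normalizes $C_k$. So the coset $C_k\phi(f)$ contains an element of $N_k$ preserving $\Pi_\delta$, unique modulo $T_k$. This attaches to $\phi$ a homomorphism $u\colon F/F_0\to\hW$ with $u(f)\Pi_\delta=\Pi_\delta$ and $u(f)\circ\delta=\delta\circ\Int(f)$. The set of homomorphisms with these two properties is finite and independent of $k$.

Fix such a $u$. Apply the observation above to the pullback of $N_\lat\to\hW$ along $F\to\hW$. It gives a finite group $E$ of order prime to $p$, a surjection $E\to F$, and a homomorphism $\phi_0\colon E\to N_\lat$ lifting $u$. Let $E$ act on $\bC$ through $\phi_0$, and let $E_0$ be the preimage of $F_0$. The formula $z_0(e)=\delta(e)\phi_0(e)^{-1}$ defines a cocycle $E_0\to\bT(R)$.

The extensions $\phi$ with invariant $u$, pulled back to $E$, are exactly the maps $e\mapsto z(e)\phi_0(e)$ with $z\in Z^1(E,C_k)$ and $z|_{E_0}=z_0$. Since $\delta(F_0)$ is central in $\bC$, no other cocycle is cohomologous to $z_0$. Hence the $C_k$-classes of these extensions are the $k$-points of the fiber of
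\[
\underline H^1(E,\bC)\to\underline H^1(E_0,\bC)
\]
over $[z_0]$. This fiber is a finite constant sheaf over $R$.

The elements $n(v)$ lie in $\bG(R)$ and normalize $\bC$. So conjugation of $\phi$ by them defines automorphisms of the disjoint union of these constant sheaves over all $u$. They therefore have the same orbits on $K$-points and on $\CC$-points.
\end{proof}

\section{Applications to classical simple Lie algebras}\label{s:app}

Let $\g$ be a classical simple Lie algebra over $K$. By Theorem~\ref{t:KY}, $\bAut\g=\bA_K$, where the root datum is simple and adjoint, $\Gamma_0=\Gamma$, and $c$ is trivial. Then $\fa_\CC$ is the complex simple Lie algebra of the type of $\Aut\g$, and $A_\CC=\Aut\fa_\CC$.

\subsection{Gradings up to isomorphism}

\begin{theorem}\label{t:gradings}
Let $\g$ be a classical simple Lie algebra over an algebraically closed field of characteristic $p>0$, and let $H$ be any group.
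\begin{enumerate}
\item If $H$ is finitely generated and abelian, then the isomorphism classes of $H$-gradings on $\g$ are in bijection with the $N_\lat$-orbits of tame admissible lattice morphisms.
\item The isomorphism classes of $H$-gradings on $\g$ embed in those on $\fa_\CC$. A grading on $\fa_\CC$ whose support generates the subgroup $H'$ is in the image if and only if the induced grading by $H'/t_{p'}(H')$ is toral.
\item With the notation of Theorem~\ref{t:sat}, the isomorphism classes of $H$-gradings on $\g$ are in bijection with $\bigsqcup_{j\in J_p}\Hom^*(U_j,H)/W_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Section~\ref{ss:gradings}, part (1) is a case of Theorem~\ref{t:main}. For the other parts, sort the gradings by the subgroup $H'$ generated by the support. It is finitely generated and abelian, and the gradings with a given $H'$ are the closed embeddings of $(H')^D$. So (2) follows from Theorem~\ref{t:lift}. In Theorem~\ref{t:sat} the closed embeddings correspond to the surjections $U_j\to H'$, and taking the union over $H'$ gives (3).
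\end{proof}

The saturated quasitori of $\Aut\fa_\CC$ have been listed, in their compact form, by Yu~\cite{Yu,YuE}, who also describes the Weyl groups of the maximal ones. By part (3), these lists serve in every characteristic.

We can now say exactly for which groups nothing is lost in characteristic $p$. Put
\[
d=\begin{cases}
1&\text{if $p$ divides $|\Gamma|$,}\\
2&\text{if $p$ divides $|\pi_1(G_\CC)|$ but not $|\Gamma|$,}\\
3&\text{if $(G,p)=(F_4,2),(F_4,3),(E_7,3),(E_8,2),(E_8,3),(E_8,5)$,}\\
\infty&\text{otherwise.}
\end{cases}
\]

\begin{corollary}
The embedding in Theorem~\ref{t:gradings}(2) is bijective if and only if $d=\infty$ or $H$ has no subgroup isomorphic to $\Z_p^d$.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:toral}(a), it suffices to know two things: every finite abelian $p$-subgroup of $A_\CC$ of rank less than $d$ is toral, and for finite $d$ there is a nontoral subgroup $\Z_p^d$.

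If $d\ge2$, then a $p$-subgroup lies in $G_\CC$, and it is toral if it is cyclic. If $d\ge3$, it lifts isomorphically to the simply connected cover, in which any two commuting semisimple elements lie in a torus. For the types allowed by Theorem~\ref{t:KY}, $d=\infty$ means that $p$ is not a torsion prime of $G_\CC$, and then all finite abelian $p$-subgroups are toral~\cite[\S2]{St75}. A nontoral $\Z_p^d$ is given by a diagram automorphism if $d=1$, and by~\cite[Thms.~2.27 and 2.28]{St75} if $d=2$ or $3$.
\end{proof}

\subsection{Fine gradings}

A fine grading in characteristic $p$ could a priori lift to a complex grading that is not fine, all of whose proper refinements involve $p$-torsion. The next lemma rules this out.

\begin{lemma}\label{l:max}
Let $A=G\rtimes\Gamma$ be the automorphism group of a complex simple Lie algebra. If a quasitorus $Q\subseteq A$ is maximal subject to $p\nmid|Q/Q^\circ|$, then $C_A(Q)=Q$. In particular, $Q$ is a maximal quasitorus.
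\end{lemma}

\begin{proof}
Put $C=C_A(Q)$. By maximality, $Q$ contains every torus of $C$ and every element of $C$ of finite order prime to $p$. As $C$ is reductive, $C^\circ=Q^\circ$. This group is central and divisible, so each of $C$ and $C\cap G$ is generated by $Q^\circ$ and elements of prime power order.

Let $s\in C$ have order a power of $p$, and consider the morphism $\eta\colon\langle s\rangle\times Q\to A$. If $s\in G$, then $\langle s\rangle$ is toral, and Lemma~\ref{l:toral} gives $s\in C^\circ\subseteq Q$. Thus $C\cap G\subseteq Q$, and it remains to exclude the case where $s$ has image $\sigma\ne1$ in $\Gamma$.

In that case, since $\Gamma$ embeds in the symmetric group $S_3$, the element $\sigma$ has order $p\in\{2,3\}$ and generates its own centralizer in $\Gamma$. The image of $Q$ in $\Gamma$ centralizes $\sigma$ and has order prime to $p$, so it is trivial. Hence $Q=C_G(Q)$.

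Suppose that $G$ has type $A_\ell$, so $p=2$. The commutators of lifts to $\mathrm{SL}_{\ell+1}$ define a bicharacter of $Q$ with values in the center. It factors through $Q/Q^\circ$, so its values have odd order. They are fixed by $s$, which inverts the center. So the bicharacter is trivial and $Q$ is toral. Then $Q=C_G(Q)$ is a maximal torus, which is impossible because it is centralized by the outer automorphism $s$.

In the other types, take a torus $T$ adapted to $\eta$, with $\langle s\rangle$ as the first factor. It is normalized by $s$ and $Q$, and by Remark~\ref{r:cyclic} we may assume that $s$ acts on it as $\sigma$. The image $\bar Q$ of $Q$ in $W$ lies in $W^\sigma$ and has order prime to $p$. Let $q$ be the element of $\{2,3\}$ other than $p$, and let $V=(1-\sigma)T[q]$, where $T[q]\cong Y/qY$ is the $q$-torsion of $T$. Then $V$ is $\bar Q$-stable and $V^\sigma$ is trivial. Also $V$ is nontrivial, since $\sigma$ permutes a basis of $Y$ nontrivially.

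We claim that $\bar Q$ fixes some $t\ne1$ in $V$. In type $D_\ell$ with $p=2$, this holds because $|V|=3$ and $|\bar Q|$ is odd. In type $E_6$ with $p=2$ and type $D_4$ with $p=3$, the group $W^\sigma$ is the Weyl group of $F_4$ or $G_2$, of order $2^7 3^2$ or $12$. So $\bar Q$ is a $q$-group acting on the $q$-group $V$, and the claim follows. Now $t\in C_G(Q)=Q$, but $t$ does not commute with $s$, a contradiction.
\end{proof}

\begin{theorem}\label{t:fine}
Let $\g$ be a classical simple Lie algebra over an algebraically closed field of characteristic $p>0$. The equivalence classes of fine gradings on $\g$ are in bijection with the equivalence classes of those fine gradings on $\fa_\CC$ whose universal group has no $p$-torsion. The bijection preserves universal groups and Weyl groups. Moreover, every maximal diagonalizable subgroupscheme of $\bAut\g$ is its own centralizer.
\end{theorem}

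\begin{proof}
By the proof of Theorem~\ref{t:sat}, every diagonalizable subgroupscheme of $\bA_K$ lies in a quasitorus. So by Corollary~\ref{c:subgroups} the maximal ones correspond to the quasitori $Q\subseteq A_\CC$ that are maximal subject to $p\nmid|Q/Q^\circ|$, with the same character groups and Weyl groups. By Lemma~\ref{l:max}, these $Q$ are the maximal quasitori whose character group has no $p$-torsion.

For the last assertion, let the subgroupscheme be the image of a closed embedding $\theta_K$, and let $\mathbf Z$ be the centralizer of $\theta_R$ in $\bA$. By Lemma~\ref{l:special}(3), $\theta_R$ embeds $\bD$ in $\mathbf Z$ as a closed subscheme. By Lemma~\ref{l:max}, its ideal has zero image in $R[\mathbf Z]\otimes_R\CC$. As $\mathbf Z$ is flat by (F1), this ideal is zero.
\end{proof}

The absence of $p$-torsion in the universal group of a fine grading is due to Elduque and Kochetov~\cite{EKaf}. They also show that a maximal quasitorus has index a power of $p$ in its centralizer, and the theorem says that here this index is $1$.

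Over $\CC$ there are $14$ fine gradings on each $E_\ell$, $\ell=6,7,8$; see~\cite{DV,YuE}, and~\cite{DE14,DE16} for the lists. Ten of them have the universal groups
\begin{gather*}
\Z^\ell,\quad \Z^4\times\Z_2^{\ell-5},\quad \Z^2\times\Z_2^{\ell-3},\quad
\Z\times\Z_2^{\ell-2},\quad \Z\times\Z_2^{\ell-1},\\
\Z_2^{\ell},\quad \Z_2^{\ell+1},\quad \Z_4\times\Z_2^{\ell-2},\quad
\Z_4^3\times\Z_2^{\ell-6},\quad \Z_3^3\times\Z_2^{\ell-5},
\end{gather*}
and the other four have the universal groups
\[
\begin{array}{lllll}
E_6:&\Z^2\times\Z_2^3,&\Z^2\times\Z_3^2,&\Z_3^2\times\Z_2^3,&\Z_3^4;\\[2pt]
E_7:&\Z^3\times\Z_2^3,&\Z\times\Z_3^3,&\Z\times\Z_4^2\times\Z_2,&\Z_4^2\times\Z_2^3;\\[2pt]
E_8:&\Z\times\Z_4^3,&\Z^2\times\Z_3^3,&\Z_3^5,&\Z_5^3.
\end{array}
\]
Theorem~\ref{t:fine} therefore solves the problem posed in~\cite{DE16}, and covers characteristic $2$ as well.

\begin{corollary}
In characteristic $p$, the classical simple Lie algebra of type $E_6$, $E_7$ or $E_8$ has, up to equivalence, one fine grading for each entry of the above lists that has no $p$-torsion, and no others. Their numbers are given in Table~\ref{tab:E}.
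\end{corollary}

\begin{table}[htbp]
\centering
\begin{tabular}{ccccc}
\toprule
Type&$p=2$&$p=3$&$p=5$&$p\ge7$\\
\midrule
$E_6$&$3$&$10$&$14$&$14$\\
$E_7$&$2$&$12$&$14$&$14$\\
$E_8$&$4$&$11$&$13$&$14$\\
\bottomrule
\end{tabular}
\vspace{6pt}
\caption{Numbers of fine gradings up to equivalence}
\label{tab:E}
\end{table}

We end with the complete list in characteristic $2$.

\begin{corollary}
In characteristic $2$, a fine grading on a classical simple Lie algebra is determined up to equivalence by its universal group. The groups that occur are the following, where $B$ runs over the finite abelian groups of odd order:
\[
\begin{array}{ll}
A_\ell\ (\ell=2\text{ or }\ell\ge4):&\Z^{k-1}\times B\times B\quad\text{with }k|B|=\ell+1;\\[2pt]
D_\ell\ (\ell=3\text{ or }\ell\ge5):&\Z^\ell;\\[2pt]
D_4:&\Z^4,\ \ \Z_3^3;\\[2pt]
E_6:&\Z^6,\ \ \Z^2\times\Z_3^2,\ \ \Z_3^4;\\[2pt]
E_7:&\Z^7,\ \ \Z\times\Z_3^3;\\[2pt]
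E_8:&\Z^8,\ \ \Z^2\times\Z_3^3,\ \ \Z_3^5,\ \ \Z_5^3.
\end{array}
\]
\end{corollary}

\begin{proof}
Type $E$ was treated above. For $D_4$, the algebra $\fa_\CC$ has type $F_4$, and its four fine gradings have universal groups $\Z^4$, $\Z\times\Z_2^3$, $\Z_2^5$, $\Z_3^3$~\cite[Ch.~5]{EK}.

For $A_\ell$, a quasitorus with an odd number of components lies in $\mathrm{PGL}_{\ell+1}(\CC)$. By Lemma~\ref{l:max}, it is maximal in $A_\CC$ if and only if it is maximal there. The maximal quasitori of $\mathrm{PGL}_{\ell+1}(\CC)$ are classified by the pairs $(k,B)$, where $B$ is a finite abelian group up to isomorphism and $k|B|=\ell+1$. The character group is $\Z^{k-1}\times B\times B$; see~\cite[Ch.~2]{EK}.

For the remaining $D_\ell$, we have $A_\CC=\mathrm{PSp}_{2\ell}(\CC)$. A quasitorus with an odd number of components is the image of such a quasitorus of $\mathrm{Sp}_{2\ell}(\CC)$. The latter has no character of order $2$, so its weight spaces of nonzero weight in the natural module are isotropic and come in dual pairs. Hence there is a symplectic basis of weight vectors, and the quasitorus is toral.
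\end{proof}

\begin{thebibliography}{99}

\bibitem{BFM} A.~Borel, R.~Friedman, and J.~W. Morgan, \emph{Almost commuting elements in compact Lie groups}, Mem. Amer. Math. Soc. \textbf{157} (2002), no.~747.

\bibitem{BM} A.~Borel and G.~D. Mostow, \emph{On semi-simple automorphisms of Lie algebras}, Ann. of Math. \textbf{61} (1955), 389--405.

\bibitem{BS} A.~Borel and J.-P. Serre, \emph{Sur certains sous-groupes des groupes de Lie compacts}, Comment. Math. Helv. \textbf{27} (1953), 128--139.

\bibitem{Con} B.~Conrad, \emph{Reductive group schemes}, in Autour des sch\'emas en groupes~I, Panor. Synth\`eses 42/43, Soc. Math. France, 2014.

\bibitem{CGP} B.~Conrad, O.~Gabber, and G.~Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.

\bibitem{DHKM} J.-F. Dat, D.~Helm, R.~Kurinczuk, and G.~Moss, \emph{Moduli of Langlands parameters}, arXiv:2009.06708.

\bibitem{DG} M.~Demazure and P.~Gabriel, \emph{Groupes alg\'ebriques}, Tome~I, Masson, 1970.

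\bibitem{DM} F.~Digne and J.~Michel, \emph{Groupes r\'eductifs non connexes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{27} (1994), 345--406.

\bibitem{DE14} C.~Draper and A.~Elduque, \emph{Fine gradings on the simple Lie algebras of type $E$}, Note Mat. \textbf{34} (2014); arXiv:1403.0514.

\bibitem{DE16} C.~Draper and A.~Elduque, \emph{An overview of fine gradings on simple Lie algebras}, Note Mat. \textbf{36} (2016), suppl.~1, 15--34.

\bibitem{DV} C.~Draper and A.~Viruel, \emph{Fine gradings on $\mathfrak e_6$}, Publ. Mat. \textbf{60} (2016); arXiv:1207.6690.

\bibitem{EK} A.~Elduque and M.~Kochetov, \emph{Gradings on simple Lie algebras}, Math. Surveys Monogr. 189, Amer. Math. Soc., 2013.

\bibitem{EKD4} A.~Elduque and M.~Kochetov, \emph{Gradings on the Lie algebra $D_4$ revisited}, J. Algebra \textbf{441} (2015), 441--474.

\bibitem{EKaf} A.~Elduque and M.~Kochetov, \emph{Almost fine gradings on algebras and classification of gradings up to isomorphism}, arXiv:2308.07230.

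\bibitem{Kac} V.~G. Kac, \emph{Automorphisms of finite order of semisimple Lie algebras}, Funct. Anal. Appl. \textbf{3} (1969), 252--254.

\bibitem{KY} M.~Kochetov and V.~Yadav, \emph{Gradings by cyclic groups on classical simple Lie algebras in prime characteristics}, arXiv:2608.05023.

\bibitem{KL} A.~Krutov and A.~Lebedev, \emph{On gradings modulo $2$ of simple Lie algebras in characteristic $2$}, SIGMA \textbf{14} (2018), 130.

\bibitem{LS} R.~P. Langlands and D.~Shelstad, \emph{On the definition of transfer factors}, Math. Ann. \textbf{278} (1987), 219--271.

\bibitem{Lar} M.~Larsen, appendix to R.~L. Griess and A.~J.~E. Ryba, \emph{Embeddings of $\mathrm{PGL}_2(31)$ and $\mathrm{SL}_2(32)$ in $E_8(\CC)$}, Duke Math. J. \textbf{94} (1998), 181--211.

\bibitem{Ser} J.-P. Serre, \emph{Coordonn\'ees de Kac}, Oberwolfach Rep. \textbf{3} (2006), 1787--1790.

\bibitem{St68} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

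\bibitem{St75} R.~Steinberg, \emph{Torsion in reductive groups}, Adv. Math. \textbf{15} (1975), 63--92.

\bibitem{Yu} J.~Yu, \emph{Maximal abelian subgroups of compact simple Lie groups}, arXiv:1211.1334.

\bibitem{YuE} J.~Yu, \emph{Maximal abelian subgroups of compact simple Lie groups of type E}, Geom. Dedicata \textbf{185} (2016); arXiv:1403.2680.

\end{thebibliography}

\end{document}
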